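\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Convergence rates for diffusion with particles]{Convergence rates for the deterministic particle approximation of aggregation-diffusion equations with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^1$ error estimates, uniform in time, for the particle scheme of Fagioli and Radici for one-dimensional aggregation-diffusion equations with nonlinear mobility. The diffusion function is only Lipschitz and nondecreasing, so it may be strongly degenerate. For every $BV$ datum, with or without vacuum, the whole sequence converges to the vanishing viscosity solution at an algebraic rate. On a bounded interval, under the assumptions of Fagioli and Radici, the error with $N$ particles is $O((\log N/N)^{1/3})$. In the periodic case and away from vacuum it is $O(N^{-1/2})$, and we show that this rate is optimal.
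\end{abstract}
\maketitle

\section{Introduction}

Populations that attract each other at long range, disperse at short range and cannot exceed a maximal density are often described by the equation
\begin{equation}\label{eq:general}
\partial_t\rho=\partial_{xx}\phi(\rho)+\partial_x\big(\rho v(\rho)K'\ast\rho\big).
\end{equation}
A typical example is chemotaxis with volume filling \cite{PH}. Here $K$ is an interaction potential and $v$ vanishes at the maximal density. The function $\phi$ is nondecreasing and may be constant on whole intervals. In that \emph{strongly degenerate} regime solutions develop shocks, and the weak formulation has to be supplemented by an entropy condition \cite{Car}.

Fagioli and Radici \cite{FR} approximate \eqref{eq:general} by ordinary differential equations for $N$ ordered particles. Their scheme combines a Lagrangian discretization of the diffusion \cite{Russo,GT,MO} with a nonlocal version \cite{DFFR} of the follow-the-leader method \cite{DFR}. Their main theorem concerns a bounded interval, a smooth attractive kernel and a $BV$ datum bounded away from zero. It states that a subsequence of the discrete densities converges in $L^1$ to some weak solution. It gives no rate, and it does not say which weak solution is selected.

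Later work has mostly enlarged the class of data. Daneri, Radici and Runa \cite{DRR1,DRR2} treat related schemes on tori and on the line, for bounded data of finite energy and diffusions of linear or porous medium type. Di Francesco and Matthes \cite{DFM} reach $L^1$ data for the porous medium equation. These are qualitative convergence results. Without diffusion, Marconi, Radici and Stra \cite{MRS} obtain the sharp rate $N^{-1/2}$, and they list the rate for the scheme of \cite{FR} among the problems left for future work.

The difficulty is already present on a fixed grid. For conservation laws, monotone schemes converge with order $1/2$ \cite{Kuz}, and this is optimal \cite{Sabac}. With strongly degenerate diffusion, the best order we know of is $1/3$. It is due to Karlsen, Risebro and Storr{\o}sten \cite{KRS}, who improved the order $1/11$ of \cite{KKR}, and it requires $\partial_x\phi(\bar\rho)\in BV$ for the initial datum $\bar\rho$.

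We study \eqref{eq:general} with $\rho(0)=\bar\rho$ on a domain $\Omega$ of one of two kinds. In the \emph{periodic case} $\Omega=\R/\ell\mathbb Z$, and we set $\chi=0$. In the \emph{bounded case} $\Omega=[0,\ell]$, we set $\chi=1$, convolutions are taken over $\Omega$, and we impose
\begin{equation}\label{eq:bc}
\partial_x\phi(\rho)+\rho v(\rho)K'\ast\rho=0\qquad\text{at }x=0\text{ and }x=\ell .
\end{equation}
The assumptions are the following.
\begin{itemize}
\item[(In)] $\bar\rho\in BV(\Omega)$, $0\le\bar\rho\le M$ and $\sigma:=\int_\Omega\bar\rho\,dx>0$.
\item[(Diff)] $\phi:[0,\infty)\to\R$ is Lipschitz and nondecreasing, and $\phi(0)=0$.
\item[(Vel)] $v:[0,\infty)\to\R$ is Lipschitz and nonincreasing, and $v=0$ on $[M,\infty)$.
\item[(Ker)] $K$ is even and $K''=2k_0\delta_0+k$ with $k_0\in\R$ and $k\in BV$. This is required on $\Omega$ in the periodic case and on $(-2\ell,2\ell)$ in the bounded case. In the bounded case we also require $K'\ge0$ on $(0,2\ell)$. We set $K'(0):=0$.
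\end{itemize}
These include the assumptions of \cite{FR}. They also allow vacuum, Morse and Newtonian kernels and, in the periodic case, kernels with a repulsive part.

We prove that the whole sequence of discrete densities converges to the vanishing viscosity solution, with the following errors in $L^\infty(0,T;L^1(\Omega))$.
\begin{center}
\begin{tabular}{lcc}
\toprule
Initial datum satisfying (In) & periodic case & bounded case\\
\midrule
$\inf\bar\rho>0$ & $N^{-1/2}$ & $(\log N/N)^{1/3}$\\
finitely many monotone pieces & $(\log N/N)^{1/2}$ & $(\log N/N)^{1/3}$\\
no further condition & $N^{-1/4}$ & $N^{-1/6}$\\
\bottomrule
\end{tabular}
\end{center}
The upper right entry covers the setting of \cite{FR}. The upper left entry is optimal, and to our knowledge it is the first estimate of order $1/2$ for a spatial discretization of general strongly degenerate equations. We do not claim that the other entries are optimal.

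The proof follows Kuznetsov \cite{Kuz} in averaging over translates of a comparison solution. As in \cite{Car,CG,KRS}, it keeps the parabolic dissipation in order to complete a square. Two further ingredients give the exponent $1/2$.

First, we evaluate the dissipation on a continuous interpolant of the discrete density, for which the chain rule is exact. Local profiles between nodes have been used before to design numerical fluxes \cite{EFG}. Here they serve to move the discretization error onto \emph{first} derivatives of the test function, including its time derivative. That error is then paid for by a translation in time.

Second, we control time translations through the estimate $\|\partial_t\rho(t)\|_{L^1}\le Ct^{-1/2}$, which we prove for all $BV$ data and all Lipschitz $\phi$. The argument is a localized use of parabolic scaling, in the spirit of B\'enilan and Crandall \cite{BC}.

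Section \ref{sec:scheme} defines the scheme, states Theorem \ref{maintheorem} and proves the discrete a priori bounds. Section \ref{sec:proof} contains the proof of the theorem. Section \ref{sec:opt} shows that the rate $N^{-1/2}$ cannot be improved, and Section \ref{sec:concl} describes what remains open.

\section{Particle approximation and statement of the main result}\label{sec:scheme}

Fix $T>0$ and $N\ge3$, and put $\mu:=\sigma/N$ and $f(\xi):=\xi v(\xi)$. Choose points $0=x_0(0)<\dots<x_N(0)=\ell$ so that $\bar\rho$ has mass $\mu$ between any two consecutive ones. In the bounded case $x_0\equiv0$ and $x_N\equiv\ell$, and the \emph{free} indices are $1,\dots,N-1$. In the periodic case $x_{i+N}=x_i+\ell$, indices are read modulo $N$, and all of them are free. Set
\[
I_i=[x_i,x_{i+1}),\qquad d_i=x_{i+1}-x_i,\qquad R_i=\frac{\mu}{d_i},\qquad \rho^N(t,x)=\sum_{i=0}^{N-1}R_i(t)\mathbf 1_{I_i(t)}(x).
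\]
The free particles solve
\begin{equation}\label{ODES}
\dot x_i=p_i+w_i,\qquad p_i:=\frac{\phi(R_{i-1})-\phi(R_i)}{\mu},\qquad w_i:=v(R_i)U_i^+-v(R_{i-1})U_i^-,
\end{equation}
where, with $j$ running over all particles,
\[
U_i^\pm:=\mu\sum_j\max\{\mp K'(x_i-x_j),0\},\qquad B_i:=U_i^+-U_i^-=-\mu\sum_jK'(x_i-x_j).
\]
In the bounded case with $\sigma=1$ this is exactly the scheme of \cite{FR}.

\begin{defn}[Entropy solution]\label{def:entropy}
Let $\rho\in C([0,T];L^1(\Omega))$ with $0\le\rho\le M$ and $\rho(0)=\bar\rho$, and let $b=-K'\ast\rho$. We call $\rho$ an \emph{entropy solution} if the following two conditions hold. First,
\[
\int_0^T\!\!\int_\Omega\big[\rho\,\varphi_t+f(\rho)b\,\varphi_x+\phi(\rho)\varphi_{xx}\big]\,dx\,dt=0
\]
for all $\varphi\in C_c^\infty((0,T)\times\Omega)$, with $\varphi_x=0$ at $x=0,\ell$ in the bounded case. Second, for a.e.\ $c\in(0,M)$,
\[
\partial_t|\rho-c|+\partial_x\big[\sign(\rho-c)(f(\rho)-f(c))b\big]+\sign(\rho-c)f(c)b_x\le\partial_{xx}|\phi(\rho)-\phi(c)|
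\]
in the sense of distributions in the interior of $(0,T)\times\Omega$.
\end{defn}

The first condition is the notion of weak solution used in \cite{FR}. To single out the limit we use viscous approximations. A \emph{regularization} is a family $(\phi_\nu,v_\nu,K_\nu,\bar\rho_\nu)$ of smooth functions, indexed by small $\nu>0$, with the following properties as $\nu\to0$.
\begin{itemize}
\item On $[0,M]$, the functions $\phi_\nu,v_\nu$ are equi-Lipschitz and converge uniformly to $\phi,v$. Moreover $\phi_\nu(0)=0$, $\phi_\nu'>0$, $v_\nu'\le0$, $v_\nu>0$ on $[0,M)$ and $v_\nu(M)=0$. Both are extended by constants beyond $M$.
\item $K_\nu$ is even, $K_\nu'\to K'$ in $L^1$, and $K''_\nu$ is bounded in $L^1$. In the bounded case these norms are taken on $(-\ell,\ell)$, and $K_\nu'>0$ on $(0,\ell]$.
\item $0\le\bar\rho_\nu\le M$, $\bar\rho_\nu\to\bar\rho$ in $L^1$, and $TV[\bar\rho_\nu]$ is bounded. In the bounded case $\bar\rho_\nu$ has compact support in $(0,\ell)$.
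\end{itemize}
Such families are obtained by mollification and cut-off, adding $\nu\xi$ to $\phi$, $\nu(M-\xi)$ to $v$ and, in the bounded case, $\nu x$ to $K'$.

For fixed $\nu$ the problem is uniformly parabolic, with smooth and compatible data, and the drift is the convolution of the unknown with a smooth kernel. By the classical theory \cite[Chapter V]{LSU} and a fixed point in the drift, it has a unique global smooth solution $u_\nu$. The constants $0$ and $M$ solve the equation with the same drift, so $0\le u_\nu\le M$.

From now on $C$ denotes constants that depend only on $T,\ell,M,\sigma,TV[\bar\rho]$, the Lipschitz constants of $\phi$ and $v$, $|k_0|$, $\|k\|_{BV}$ and the uniform bounds of the regularization. They never depend on $N$, on $\nu$ or on a lower bound for $\phi'$. The effect of vacuum is measured by
\[
\Lambda_N:=1+\min\Big\{\sqrt N,\ TV\big[\log\max\{\bar\rho,\mu/\ell\}\big]+\chi\log N\Big\}.
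\]

\begin{thm}\label{maintheorem}
Assume (In), (Diff), (Vel) and (Ker). As $\nu\to0$, the functions $u_\nu$ converge in $C([0,T];L^1(\Omega))$ to an entropy solution $\rho$ that does not depend on the regularization. It satisfies
\begin{equation}\label{eq:reg}
TV[\rho(t)]\le C,\qquad\|\rho(t)-\rho(s)\|_{L^1}\le C|\sqrt t-\sqrt s|\qquad\text{for }s,t\in[0,T].
\end{equation}
For every $N\ge3$,
\begin{equation}\label{eq:rate}
\sup_{0\le t\le T}\|\rho^N(t)-\rho(t)\|_{L^1(\Omega)}\le
\begin{cases}
C(\Lambda_N/N)^{1/2}&\text{in the periodic case,}\\
C(\Lambda_N/N)^{1/3}&\text{in the bounded case.}
\end{cases}
\end{equation}
\end{thm}

If $\inf\bar\rho>0$, then $\Lambda_N=O(1+\chi\log N)$. If $\bar\rho$ has finitely many monotone pieces, then $\Lambda_N=O(\log N)$. In all cases $\Lambda_N\le1+\sqrt N$. This gives the table in the Introduction.

We now turn to the discrete bounds. For free $i$ define
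\[
\Delta R_i:=R_i-R_{i-1},\qquad R_i^*:=\max\{R_{i-1},R_i\},\qquad r_i:=\frac{|\Delta R_i|}{R_i^*},\qquad l_i:=\min\{d_{i-1},d_i\}=\frac{\mu}{R_i^*}.
\]
Sums of these quantities run over the free indices. Since $v$ is nonincreasing and $U_i^\pm\ge0$, for every $\xi$ between $R_{i-1}$ and $R_i$ we have
\begin{equation}\label{eq:upwind}
\big(w_i-v(\xi)B_i\big)\Delta R_i\le0,\qquad |w_i-v(\xi)B_i|\le C|\Delta R_i|.
\end{equation}

Let $b^N$ be the piecewise affine function with $b^N(x_i)=B_i$, let $g_i$ be its slope on $I_i$, and let $\hat b:=-K'\ast\rho^N$. By (Ker),
\[
g_i=-2k_0R_i-\frac{\mu}{d_i}\sum_j\int_{I_i}k(x-x_j)\,dx,\qquad \hat b_x=-2k_0\rho^N-k\ast\rho^N .
\]
Each cell has mass $\mu$, so $|\mu\sum_j\psi(x_j)-\int\psi\rho^N|\le\mu(TV[\psi]+\sup|\psi|)$ for every $\psi$ of bounded variation. Hence, as long as $\rho^N\le M$,
\begin{equation}\label{eq:drift}
\begin{gathered}
|g_i|+|\hat b_x|\le C,\qquad\sum_i|g_i-g_{i-1}|\le C\Big(1+\sum_i|\Delta R_i|\Big),\qquad|B_i-\hat b(x_i)|\le C\mu,\\
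|g_i-\hat b_x|\le C\mu+\osc_{I_i}(k\ast\rho^N)\ \text{ on }I_i,\qquad\sum_i\osc_{I_i}(k\ast\rho^N)\le C.
\end{gathered}
\end{equation}

\begin{prop}[Discrete bounds]\label{prop:discrete}
System \eqref{ODES} has a unique global solution, and $\mu/\ell\le R_i\le M$. Moreover $\|\rho^N(0)-\bar\rho\|_{L^1}\le CN^{-1/2}$, and
\begin{equation}\label{eq:discrete}
\sup_{[0,T]}\sum_i|\Delta R_i|\le C,\qquad\sup_{[0,T]}\sum_ir_i\le C\Lambda_N,\qquad\int_0^T\sum_ir_i|p_i|\,dt\le C\Lambda_N .
\end{equation}
\end{prop}

\begin{proof}
The right-hand side of \eqref{ODES} is locally Lipschitz on ordered configurations. If $i$ and $i+1$ are free, then
\[
w_{i+1}-w_i=\big(v(R_{i+1})-v(R_i)\big)U_{i+1}^++\big(v(R_{i-1})-v(R_i)\big)U_i^-+v(R_i)(B_{i+1}-B_i).
\]
Since $\dot R_i=-R_i^2(\dot x_{i+1}-\dot x_i)/\mu$, the monotonicity of $\phi$ and $v$ gives
\begin{equation}\label{eq:Rdot}
\dot R_i=\alpha_i(R_{i+1}-R_i)+\beta_i(R_{i-1}-R_i)-f(R_i)g_i,\qquad\alpha_i,\beta_i\ge0.
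\end{equation}
In the bounded case \eqref{eq:Rdot} also holds for $i=0$ and $i=N-1$, with $R_{-1}=R_N=0$. Indeed
\[
\dot x_1-\dot x_0=p_1+\big(v(R_1)-v(R_0)\big)U_1^++v(R_0)(B_1-B_0)+v(R_0)B_0,
\]
and $B_0\ge0$ because $K$ is attractive. The last cell is symmetric, with $B_N\le0$.

Since $f=0$ on $[M,\infty)$, formula \eqref{eq:Rdot} shows that $\max_iR_i$ cannot exceed $M$. Thus the particles never collide and the solution is global. The lower bound follows from $d_i\le\ell$.

Let $V_i$ be the variation of $\bar\rho$ in the interior of $I_i(0)$. The initial error on this cell is at most $\min\{2\mu,d_iV_i\}\le\sqrt{2\mu d_iV_i}$. By the Cauchy--Schwarz inequality the total is at most $\sqrt{2\mu\ell\,TV[\bar\rho]}$.

For the variation we use Harten's argument \cite{Harten}. Let $s_i=\sign(R_i-R_{i-1})$, and let $F(\xi)$ be either $\xi$ or $\log\xi$. Put
\[
\mathcal V_F:=\sum_{i\text{ free}}|F(R_i)-F(R_{i-1})|+\chi\big(F(R_0)+F(R_{N-1})\big).
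\]
For a.e.\ $t$ we have $\dot{\mathcal V}_F=\sum_{i=0}^{N-1}(s_i-s_{i+1})F'(R_i)\dot R_i$. The first two terms of \eqref{eq:Rdot} contribute nonpositively to this sum. The function $F'f$ is either $f$ or $v$, hence Lipschitz. Summation by parts and \eqref{eq:drift} therefore give
\[
\dot{\mathcal V}_F\le C\Big(1+\sum_i|\Delta R_i|\Big).
\]
For $F(\xi)=\xi$, Gronwall's lemma yields the first bound in \eqref{eq:discrete}. For $F=\log$, note that $R_i(0)$ lies between the infimum and the supremum of $\max\{\bar\rho,\mu/\ell\}$ on $I_i(0)$. Using also $R_0,R_{N-1}\ge\mu/\ell$, we obtain
\begin{equation}\label{eq:logTV}
\sum_ir_i\le\sum_i|\log R_i-\log R_{i-1}|\le TV\big[\log\max\{\bar\rho,\mu/\ell\}\big]+C(1+\chi\log N).
\end{equation}
On the other hand, at most $\ell/\sqrt\mu$ cells have $R_i\le\sqrt\mu$. Moreover $r_i\le1$ always, and $r_i\le|\Delta R_i|/\sqrt\mu$ if $R_i>\sqrt\mu$. Hence $\sum_ir_i\le C\sqrt N$, and the second bound follows.

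Finally, let $L:=\sup_{t\le T}\max_i\log(M/R_i)$. We have $L\le C\log N$. Since $\max_iR_i\ge\sigma/\ell$, we may also bound $L$ through \eqref{eq:logTV}, so $L\le C\Lambda_N$. By \eqref{eq:upwind},
\[
-\frac{d}{dt}\sum_id_i\log R_i=\sum_i\dot x_i(\log R_i-\log R_{i-1})\le-\sum_ir_i|p_i|+\sum_iB_i\int_{R_{i-1}}^{R_i}\frac{v(\xi)}{\xi}\,d\xi .
\]
After a summation by parts, the last sum is at most $CL$. Also $|\sum_id_i\log R_i|\le C(1+L)$. Integration in time gives the third bound.
\end{proof}

\begin{rem}\label{rem:vacuum}
Vacuum has to be handled even when $\inf\bar\rho>0$. The uniform lower bound on $R_i$ stated in Proposition 2.1 of the arXiv version of \cite{FR} can fail in the boundary cells. Take $\phi=0$, $v(\xi)=(1-\xi)_+$, $K=x^2/2$ and $\bar\rho=1/2$ on $[0,2]$. On a time interval independent of $N$, \eqref{eq:Rdot} gives $R_i\le3/4$. On such an interval the bounded particle speeds give $U_1^+\ge c>0$, while $U_1^-\le2\mu$. Thus $\dot x_1\ge c/8$ for large $N$, and $R_0(t)\le 8\mu/(ct)$. Our proof does not use any lower bound of this kind.
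\end{rem}

\section{Proof of the Main Result}\label{sec:proof}

The proof has two parts. Proposition \ref{prop:viscous} gives estimates for the viscous solutions that are uniform in $\nu$. Proposition \ref{prop:comparison} compares these solutions with the particle scheme. Until the end of the proof of Proposition \ref{prop:comparison} we fix $\nu$ and write $\phi,v,f,u$ for the regularized objects. We set
\[
b:=-K_\nu'\ast u,\qquad J:=f(u)b-\phi(u)_x,
\]
so that $u_t+J_x=0$, and $J=0$ at $x=0,\ell$ in the bounded case. We use the norm $\|g\|_*:=\|g\|_{L^\infty}+\|g_x\|_{L^1}$, for which
\begin{equation}\label{eq:conv}
\|K_\nu'\ast g\|_*\le C\|g\|_{L^1},\qquad\|K_\nu''\ast g\|_*\le C\big(\|g\|_{L^\infty}+TV[g]\big).
\end{equation}

\begin{prop}\label{prop:viscous}
For $0<t\le2T+1$ one has $\|u_x(t)\|_{L^1}\le C$ and $\|u_t(t)\|_{L^1}\le Ct^{-1/2}$.
\end{prop}

\begin{proof}
Put $a=\phi'(u)$ and $c=f'(u)b$, which are uniformly bounded. Suppose that
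\[
z_t+Y_x=0,\qquad Y=cz-(az)_x+G,
\]
with smooth $z$ and $G$. Let $\zeta\ge0$ be smooth, and constant near each endpoint in the bounded case. Multiplying by $\zeta$ times a smooth approximation of $\sign z$, we obtain Kato's inequality
\begin{equation}\label{eq:kato}
\frac{d}{dt}\int|z|\zeta\le\int|z|(c\zeta_x+a\zeta_{xx})+\int|G_x|\zeta-\chi\Big[\sign(z)(Y-G)\zeta\Big]_{x=0}^{x=\ell}.
\end{equation}

Take first $z=u_x$, $Y=J_x=-u_t$, $G=f(u)b_x$ and $\zeta=1$. In the bounded case, the strong maximum principle and Hopf's lemma give $0<u<M$ on $[0,\ell]$ for $t>0$. Since $b(t,0)>0>b(t,\ell)$, the boundary condition then gives $u_x(t,0)>0>u_x(t,\ell)$. By \eqref{eq:kato} and \eqref{eq:conv},
\[
\frac{d}{dt}\Big(\|u_x\|_{L^1}+\chi u(t,0)+\chi u(t,\ell)\Big)\le 2\|G\|_*\le C(1+\|u_x\|_{L^1}),
\]
which proves the first estimate.

Now fix $t_0\in(0,2T+1]$. Let $n=\lceil\ell/\sqrt{t_0}\rceil+1$ and $L=\ell/n$, so that $\sqrt{t_0}/C\le L\le\sqrt{t_0}$. Let $y_j=jL$, and choose a smooth partition of unity $\{\zeta_j\}$ on $\Omega$ with $\zeta_j$ supported in $|x-y_j|\le3L/4$ and $L|\zeta_j'|+L^2|\zeta_j''|\le C$. On the support of $\zeta_j$ define
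\begin{gather*}
z_j=2tu_t+(x-y_j)u_x,\qquad Y_j=2tJ_t-(x-y_j)u_t+J,\\
G_j=f(u)\big(2tb_t+(x-y_j)b_x+b\big).
\end{gather*}
The function $z_j$ is the generator of the parabolic scaling centred at $y_j$, applied to $u$. Differentiating $u_t+J_x=0$ gives $\partial_tz_j+\partial_xY_j=0$. The identities
\[
J_t=cu_t-(au_t)_x+f(u)b_t,\qquad -u_t=cu_x-(au_x)_x+f(u)b_x,\qquad J=f(u)b-au_x
\]
give $Y_j=cz_j-(az_j)_x+G_j$. In the bounded case, the only $\zeta_j$ that does not vanish at a given endpoint is the one centred there, and the corresponding $Y_j$ vanishes at that endpoint.

Let $\mathcal Z=\sum_j\int|z_j|\zeta_j$. Then $|\mathcal Z-2t\|u_t\|_{L^1}|\le CL$. By \eqref{eq:conv} we have $\|b_t\|_*\le C\|u_t\|_{L^1}$ and $\|b\|_*+\|b_x\|_*\le C$. So the terms of \eqref{eq:kato} that contain $G_j$ sum to at most $C(1+t\|u_t\|_{L^1})$. The supports of the $\zeta_j$ have bounded overlap, and therefore
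\[
\dot{\mathcal Z}\le CL^{-2}\big(t\|u_t\|_{L^1}+L\big)\le CL^{-2}(\mathcal Z+L),\qquad\mathcal Z(0)\le CL .
\]
Since $t_0\le CL^2$, Gronwall's lemma gives $\mathcal Z(t_0)\le CL$. Hence $t_0\|u_t(t_0)\|_{L^1}\le C\sqrt{t_0}$.
\end{proof}

In the next statement $\rho^N$ is computed from $\bar\rho$ with the regularized $\phi$ and $v$, but with the original kernel $K$. Proposition \ref{prop:discrete} applies to it uniformly in $\nu$.

\begin{prop}\label{prop:comparison}
Let $\mathcal E(t):=\|\rho^N(t)-u(t)\|_{L^1}$. For all $0<\eps\le\ell/2$ and $0<\delta\le1$,
\begin{equation}\label{eq:comparison}
\sup_{[0,T]}\mathcal E\le C\Big(\mathcal E(0)+\|K'-K_\nu'\|_{L^1}+\eps+\delta+\frac{\mu\Lambda_N}{\eps}+\frac{\mu\Lambda_N}{\delta}+\chi\frac\eps\delta\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an averaged entropy.} Let
\[
\lambda=1-\chi\eps/\ell,\qquad h(t)=\delta(t+\delta^4)^{3/4}.
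\]
Then $0\le h'\le\min\{1,\delta t^{-1/4}\}$ and $\int_0^Th^{-1}dt\le C/\delta$. For $(\tau,y)\in(0,1)\times(0,\eps)$ put $s=\lambda^2t+\tau h(t)$, so that $t/4\le s\le2T+1$, and define
\[
\tilde u(t,x)=u(s,\lambda x+y),\qquad\tilde b(t,x)=\lambda b(s,\lambda x+y),\qquad\tilde J(t,x)=\lambda J(s,\lambda x+y).
\]
The factor $\lambda$ ensures that $\lambda x+y\in\Omega$ for $x\in\Omega$. With $q:=\phi(\tilde u)_x$ we have $\tilde J=f(\tilde u)\tilde b-q$. Moreover $\tilde u_t+\tilde J_x=\tau h'u_t(s,\lambda x+y)$, so by Proposition \ref{prop:viscous}
\begin{equation}\label{eq:residual}
\|\tilde u_t+\tilde J_x\|_{L^1}\le C\delta t^{-3/4}.
\end{equation}
Considering $t\le\delta^4$ and $t\ge\delta^4$ separately, one finds $|\sqrt s-\sqrt t|\le C(\eps+\delta)$. Proposition \ref{prop:viscous} and \eqref{eq:conv} then give
\begin{equation}\label{eq:close}
\|u(s)-u(t)\|_{L^1}+\|\tilde u(t)-u(t)\|_{L^1}+\|\tilde b(t)-b(t)\|_*\le C(\eps+\delta).
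\end{equation}

Fix a probability density $\omega\in C_c^\infty((0,1))$, and let $\E$ denote the average over $(\tau,y)$ with density $\omega(\tau)\omega(y/\eps)/\eps$. For $\eta>0$ let $H_\eta$ be smooth, with $H_\eta=0$ on $(-\infty,0]$, $H_\eta=1$ on $[\eta,\infty)$ and $0\le H_\eta'\le2/\eta$. We will let $\eta\to0$ with all other parameters fixed. We write $o(1)$ for terms that stay bounded and tend pointwise to zero in this limit, so that they disappear after integration.

For $\xi\in[0,M]$, let $H$ and $H'$ stand for $H_\eta$ and $H_\eta'$ evaluated at $\phi(\xi)-\phi(\tilde u(t,x))$. Define
\[
\Psi(t,x,\xi)=\E[H],\qquad S(t,x,\xi)=\int_0^\xi\Psi(t,x,\xi')\,d\xi',\qquad Q(t)=\int_\Omega S(t,x,\rho^N(t,x))\,dx .
\]
Then $Q\to\E\int(\rho^N-\tilde u)_+\,dx$ as $\eta\to0$. We have $\tilde u_x=\lambda\partial_y\tilde u$ and $\tilde u_t=h^{-1}(\lambda^2+\tau h')\partial_\tau\tilde u$. Integration by parts in $y$ and in $\tau$ therefore gives
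\begin{equation}\label{eq:Psi}
|\Psi_x|\le C/\eps,\qquad|\Psi_t|\le C/h .
\end{equation}
Set $A:=\E[H']\ge0$ and $D:=\E[H'q^2]\ge0$. Then
\begin{equation}\label{eq:CS}
\Psi_\xi=\phi'(\xi)A,\qquad\Psi_x=-\E[H'q],\qquad\Psi_x^2\le AD .
\end{equation}
Finally, $\phi'$ is smooth and positive, so $\phi'(\tilde u)/\phi'(\xi')=1+o(1)$ wherever $H_\eta'(\phi(\xi')-\phi(\tilde u))\neq0$. It follows that
\begin{equation}\label{eq:St}
S_t=-\E\Big[\tilde u_t\,\phi'(\tilde u)\int_0^\xi H_\eta'\big(\phi(\xi')-\phi(\tilde u)\big)\,d\xi'\Big]=-\E[H\tilde u_t]+o(1).
\end{equation}

\emph{Step 2: the derivative of $Q$ as a line integral.} For $\theta\in[0,1]$ let $X_i=x_i+\theta d_i$. For free $i$, let $\gamma_i^0$ be the staircase in the $(x,\xi)$ plane through the points
\[
(X_{i-1},R_{i-1}),\quad(x_i,R_{i-1}),\quad(x_i,R_i),\quad(X_i,R_i).
\]
Line integrals are taken at fixed $t$. Since $d_i\dot R_i=-R_i(\dot x_{i+1}-\dot x_i)$, the coefficient of $\dot x_i$ in $\dot Q$ is
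\[
S(x_i,R_{i-1})-S(x_i,R_i)+\int_0^1\big[R_i\Psi(X_i,R_i)-R_{i-1}\Psi(X_{i-1},R_{i-1})\big]\,d\theta .
\]
Using $\xi\,d\Psi=d(\xi\Psi)-\Psi\,d\xi$, we obtain the exact identity
\begin{equation}\label{eq:Qdot}
\dot Q=\int_\Omega S_t(t,x,\rho^N)\,dx+\int_0^1\sum_{i\text{ free}}\dot x_i\int_{\gamma_i^0}\xi\,d\Psi\,d\theta .
\end{equation}

By \eqref{eq:drift} we can fix a constant $C_0\ge1$ with $v(0)|b_x^N|\le C_0$. Call a free index \emph{steep} if $|p_i|\ge C_0l_i$. If $i$ is not steep, let $\gamma_i=\gamma_i^0$. If $i$ is steep, obtain $\gamma_i$ by replacing the part of $\gamma_i^0$ above $[x_i-(1-\theta)l_i,\,x_i+\theta l_i]$ with a \emph{ramp} from $R_{i-1}$ to $R_i$ on which $\phi(\xi)$ is affine in $x$. Writing $d\phi$ for $d(\phi(\xi))$, on the ramp we have
\begin{equation}\label{eq:ramp}
d\phi=-R_i^*p_i\,dx .
\end{equation}
In the bounded case we add two horizontal end pieces, from $(0,R_0)$ to $(X_0,R_0)$ and from $(X_{N-1},R_{N-1})$ to $(\ell,R_{N-1})$. All these pieces form a Lipschitz path $\Gamma$ that crosses $\Omega$ once, with $dx\ge0$.

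The area between $\gamma_i$ and $\gamma_i^0$ is at most $l_i|\Delta R_i|=\mu r_i\le\mu$. In particular
\begin{equation}\label{eq:mass}
\int_{\gamma_i}\xi\,dx\le2\mu,\qquad\int_{\Gamma\cap\{x\in I_j\}}\xi\,dx\le3\mu .
\end{equation}
We now replace $\gamma_i^0$ by $\gamma_i$ in both terms of \eqref{eq:Qdot}. Since $\partial_\xi S_t=\Psi_t$, the first term changes by at most $C\mu\sum_ir_i/h$. The two paths have the same endpoints, so $\int\xi\,d\Psi$ changes by as much as $\int\Psi\,d\xi$ does, that is, by at most $C\mu r_i/\eps$. As $|\dot x_i|\le|p_i|+C$,
\begin{equation}\label{eq:Qdot2}
\dot Q\le\int_0^1\Big(\int_\Gamma S_t\,dx+\sum_{i\text{ free}}\dot x_i\int_{\gamma_i}\xi\,d\Psi\Big)d\theta+C\mu\sum_ir_i\Big(\frac1h+\frac{1+|p_i|}{\eps}\Big).
\end{equation}
From here on $\theta$ is fixed, and all estimates are uniform in $\theta$.

\emph{Step 3: the equation for $u$ along $\Gamma$.} Let $\mathcal W:=\chi\,\E[H\tilde J]_{x=0}^{x=\ell}$, evaluated at the endpoints of $\Gamma$. By \eqref{eq:St}, \eqref{eq:residual} and an integration by parts along $\Gamma$,
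\[
\int_\Gamma S_t\,dx\le\mathcal W-\E\int_\Gamma\tilde J\,dH+C\delta t^{-3/4}+o(1).
\]
We have $\tilde J=f(\tilde u)\tilde b-q$ and $dH=H'(d\phi-q\,dx)$, so \eqref{eq:CS} gives
\[
-\E\int_\Gamma\tilde J\,dH=-\E\int_\Gamma f(\tilde u)\tilde b\,dH-\int_\Gamma(\Psi_x\,d\phi+D\,dx).
\]
Add and subtract $\int_\Gamma f(\xi)b^Nd\Psi$. The bracket in \eqref{eq:Qdot2} is then at most
\begin{equation}\label{eq:split}
\mathcal W+\mathcal I+\sum_{i\text{ free}}\mathcal T_i+C\frac\mu\eps+C\delta t^{-3/4}+o(1),
\end{equation}
where
\begin{align*}
\mathcal I&:=\E\int_\Gamma\big(f(\xi)b^N-f(\tilde u)\tilde b\big)\,dH,\\
\mathcal T_i&:=\int_{\gamma_i}\Big(\xi(p_i+e_i)(\Psi_x\,dx+A\,d\phi)-\Psi_x\,d\phi-D\,dx\Big),\qquad e_i:=w_i-v(\xi)b^N(x).
\end{align*}
The term $C\mu/\eps$ accounts for the end pieces, on which $d\phi=0$, $D\ge0$ and $\int\xi\,dx\le\mu$.

To estimate $\mathcal I$, write
\[
f(\xi)b^N-f(\tilde u)\tilde b=\big(f(\xi)-f(\tilde u)\big)\tilde b+f(\xi)(b^N-\hat b)+f(\xi)(\hat b-\tilde b).
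\]
Let $m=\phi(\xi)-\phi(\tilde u)$, a Lipschitz function along $\Gamma$. The contribution of the first summand is at most a $\nu$-dependent constant times $\E\int_\Gamma\mathbf 1_{\{0<m<\eta\}}|dm|$, which is $o(1)$. In the other two we integrate by parts and use $0\le H\le1$.

For the second summand, \eqref{eq:drift} gives $|b^N-\hat b|\le C(\mu+|x-x_i|)$ for every $i$. In particular the boundary terms are $O(\mu)$. On $\gamma_i$ the variable $\xi$ changes only within distance $l_i$ of $x_i$, so
\[
\int_\Gamma|b^N-\hat b|\,|df(\xi)|\le C\sum_i(\mu+l_i)|\Delta R_i|\le C\mu\Lambda_N .
\]
By \eqref{eq:mass}, \eqref{eq:drift} and $f(\xi)\le C\xi$, we also have $\int_\Gamma f(\xi)|b^N_x-\hat b_x|\,dx\le C\mu$.

The third summand contributes at most $C\,\E\|\hat b-\tilde b\|_*$, because $\xi$ has uniformly bounded variation along $\Gamma$. Now
\[
\hat b-\tilde b=(K_\nu'-K')\ast\rho^N+K_\nu'\ast(u-\rho^N)+(b-\tilde b).
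\]
By the $BV$ bound on $\rho^N$, \eqref{eq:conv} and \eqref{eq:close}, we conclude that
\begin{equation}\label{eq:I}
\mathcal I\le C\big(\mathcal E(t)+\|K'-K_\nu'\|_{L^1}+\eps+\delta+\mu\Lambda_N\big)+o(1).
\end{equation}

\emph{Step 4: the estimate at one particle.} We claim that
\begin{equation}\label{eq:Ti}
\mathcal T_i\le\frac{C\mu}{\eps}\big(|\Delta R_i|+d_{i-1}+d_i+r_i|p_i|\big).
\end{equation}
By \eqref{eq:upwind} and the choice of $C_0$, on $\gamma_i$ we have
\begin{equation}\label{eq:ei}
|e_i|\le C(|\Delta R_i|+d_{i-1}+d_i),\qquad(p_i+e_i)\,d\phi\le-\big(|p_i|-C_0|x-x_i|\big)|d\phi| .
\end{equation}
Here we used that $p_i$ and $d\phi$ have opposite signs. Note also that $\int_{\gamma_i}|d\phi|=\mu|p_i|$. By \eqref{eq:mass} and \eqref{eq:Psi}, the term $\int\xi e_i\Psi_x\,dx$ satisfies the bound \eqref{eq:Ti}. It remains to estimate
\[
\mathcal T_i':=\int_{\gamma_i}\Big(\xi p_i\Psi_x\,dx-\Psi_x\,d\phi+\xi(p_i+e_i)A\,d\phi-D\,dx\Big).
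\]

Suppose that $i$ is not steep. Then $d\phi$ is carried by $x=x_i$, so the last two terms are nonpositive. The first two are at most $C\mu|p_i|/\eps\le C\mu l_i/\eps$.

Suppose that $i$ is steep. The horizontal part of $\gamma_i$ lies in the longer of the two cells and has length at most $|d_i-d_{i-1}|$. On it $\int\xi\,dx\le\mu r_i$, so it contributes at most $C\mu r_i|p_i|/\eps$. On the ramp, define $\kappa\in[0,1]$ by
\[
\kappa^2=\frac{\xi}{R_i^*}\Big(1-\frac{C_0l_i}{|p_i|}\Big).
\]
By \eqref{eq:ramp}, \eqref{eq:ei} and \eqref{eq:CS}, the integrand there is at most
\[
\Big[\Big(1+\frac{\xi}{R_i^*}\Big)|\Psi_x|-\kappa^2R_i^*|p_i|A-\frac{D}{R_i^*|p_i|}\Big]|d\phi|
\le\big[2|\Psi_x|-2\kappa\sqrt{AD}\big]|d\phi|\le2(1-\kappa)|\Psi_x|\,|d\phi| .
\]
Since $1-\kappa\le1-\kappa^2\le r_i+C_0l_i/|p_i|$, the ramp contributes at most $C\mu(r_i|p_i|+l_i)/\eps$. This proves \eqref{eq:Ti}. Summing over $i$,
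\begin{equation}\label{eq:sumT}
\sum_i\mathcal T_i\le\frac{C\mu}{\eps}\Big(1+\sum_ir_i|p_i|\Big).
\end{equation}

\emph{Step 5: the boundary term.} In the bounded case we show that
\begin{equation}\label{eq:W}
\mathcal W\le C\Big(\frac\eps h+\eps+\delta\Big)+o(1).
\end{equation}
The idea is to continue $\Gamma$ beyond the boundary by a profile with zero flux. Let $\beta=b(t,0)$, and let $P:[-2\eps,0]\to[0,M]$ solve
\[
\phi(P)_x=f(P)\beta,\qquad P(0)=R_0 .
\]
This autonomous equation has the equilibria $0$ and $M$. So $P$ exists and is monotone, and it does not depend on $(\tau,y)$.

The function $\tilde u$ is also defined on $\Sigma=[-y/\lambda,0]\subset[-2\eps,0]$, and $\tilde J$ vanishes at the left end of $\Sigma$. Evaluating $H$ at $\xi=P(x)$, we get
\[
(H\tilde J)|_{x=0}=\int_\Sigma H\tilde J_x\,dx+\int_\Sigma\tilde J\,dH .
\]
Since $\tilde J_x=-\lambda^2h^{-1}\partial_\tau\tilde u$, an integration by parts in $\tau$ gives
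\[
\Big|\E\int_\Sigma H\tilde J_x\,dx\Big|=\frac{\lambda^2}{h}\Big|\E\,\partial_\tau\int_\Sigma(P-\tilde u)_+\,dx\Big|+o(1)\le\frac{C\eps}{h}+o(1).
\]
For the other integral write
\[
\tilde J=\big(\phi(P)-\phi(\tilde u)\big)_x+\big(f(\tilde u)-f(P)\big)\tilde b+f(P)(\tilde b-\beta).
\]
Integrated against $dH$, the first summand is nonnegative, and the second is $o(1)$ as in Step 3. The third is $O(\eps+\delta)$ after an integration by parts. Indeed $TV[f(P)]\le C$, and on $\Sigma$ we have $|\tilde b_x|\le C$ and, by \eqref{eq:close} and \eqref{eq:conv}, $|\tilde b-\beta|\le C(\eps+\delta)$. Thus $-\E[H\tilde J]_{x=0}$ satisfies the bound \eqref{eq:W}.

At $x=\ell$ we use $\Sigma=[\ell,(\ell-y)/\lambda]$, $\beta=b(t,\ell)$ and $P(\ell)=R_{N-1}$. Then $(H\tilde J)|_{x=\ell}=-\int_\Sigma H\tilde J_x\,dx-\int_\Sigma\tilde J\,dH$, and the same estimates apply.

\emph{Step 6: conclusion.} Insert \eqref{eq:split}, \eqref{eq:I}, \eqref{eq:sumT} and \eqref{eq:W} into \eqref{eq:Qdot2}. Integrate in time using \eqref{eq:discrete} and $\int_0^Th^{-1}dt\le C/\delta$, and let $\eta\to0$. By \eqref{eq:close},
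\[
\int_\Omega(\rho^N-u)_+(t)\,dx\le C\mathcal R+C\int_0^t\mathcal E(t')\,dt',
\]
where $\mathcal R$ is the bracket in \eqref{eq:comparison}. Both $\rho^N$ and $u$ conserve mass, so $\mathcal E(t)\le2\int(\rho^N-u)_+(t)\,dx+\mathcal E(0)$. Gronwall's lemma gives \eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
We restore the index $\nu$, and denote by $\rho^N_\nu$ the discrete density of Proposition \ref{prop:comparison}. In the periodic case choose $\eps=\delta=(\Lambda_N/N)^{1/2}$. In the bounded case choose $\delta=(\Lambda_N/N)^{1/3}$ and $\eps=\delta^2$. Write $\delta_N$ for this value of $\delta$. Since $\Lambda_N\le1+\sqrt N$, we have $\delta_N\to0$, and the choice is admissible for $N$ larger than a constant. For smaller $N$, estimate \eqref{eq:rate} is trivial.

By Propositions \ref{prop:discrete} and \ref{prop:comparison},
\[
\sup_{[0,T]}\|\rho_\nu^N-u_\nu\|_{L^1}\le C\big(\delta_N+\|\bar\rho-\bar\rho_\nu\|_{L^1}+\|K'-K_\nu'\|_{L^1}\big).
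\]
For fixed $N$, the right-hand sides of \eqref{ODES} are equi-Lipschitz and converge uniformly as $\nu\to0$ on the set $\{d_i\ge\mu/M\text{ for all }i\}$. Hence $\rho^N_\nu\to\rho^N$ in $C([0,T];L^1)$, and
\[
\limsup_{\nu\to0}\,\sup_{[0,T]}\|\rho^N-u_\nu\|_{L^1}\le C\delta_N .
\]
As $N$ is arbitrary, $u_\nu$ is Cauchy in $C([0,T];L^1)$, and its limit $\rho$ satisfies \eqref{eq:rate}. In particular $\rho=\lim_N\rho^N$, so $\rho$ does not depend on the regularization. The bounds \eqref{eq:reg} follow from Proposition \ref{prop:viscous}.

Each $u_\nu$ satisfies both conditions of Definition \ref{def:entropy} with the regularized coefficients. The drifts $-K_\nu'\ast u_\nu$ converge to $-K'\ast\rho$ in the norm $\|\cdot\|_*$, uniformly in time. For all but countably many $c$, the set $\{\rho=c\}$ is null, so $\sign(u_\nu-c)\to\sign(\rho-c)$ in measure. Both conditions therefore pass to the limit.
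\end{proof}

\section{Optimality of the rate}\label{sec:opt}

For data bounded away from zero, the initial error is only $O(1/N)$. The next example shows that the evolution itself can produce an error of order $N^{-1/2}$.

\begin{prop}\label{prop:lower}
In the periodic case let $\ell=1$, $M=5$, $K(x)=-\cos(2\pi x)$ and $\phi(\xi)=\min\{\xi,1\}$. Let $v$ satisfy (Vel), with $v(\xi)=1/\xi$ on $[1,4]$. Let $\bar\rho=2$ on $(-\frac12,0)$ and $\bar\rho=3$ on $(0,\frac12)$. There exist $T,c>0$ such that, for all large $N$,
\[
E_N:=\sup_{0\le t\le T}\|\rho^N(t)-\rho(t)\|_{L^1}\ge cN^{-1/2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Rdot} there is $T>0$, independent of $N$, such that $1\le\rho^N\le4$ on $[0,T]$. The same bounds hold for $\rho$. On this range $\phi$ is constant and $f=1$, so $\partial_t\rho=K''\ast\rho$. Thus $\rho(t)-\bar\rho$ is uniformly Lipschitz in $x$, the function $\rho(t)$ keeps a jump of size $1$ at $x=0$, and
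\[
\frac{d}{dt}\frac12\int\rho^2\,dx=\int\rho\,K''\ast\rho\,dx .
\]
For the scheme we have $\dot x_i=U_i^+/R_i-U_i^-/R_{i-1}$, and hence
\[
\frac{d}{dt}\frac12\int(\rho^N)^2dx=\frac12\sum_i\dot x_i(R_i^2-R_{i-1}^2)=\sum_iB_i\Delta R_i-\sum_i\Big(\frac{U_i^+}{2R_i}+\frac{U_i^-}{2R_{i-1}}\Big)(\Delta R_i)^2 .
\]
By \eqref{eq:drift}, $\sum_iB_i\Delta R_i=-\int\rho^Nb_x^N\,dx=\int\rho^NK''\ast\rho^N\,dx+O(\mu)$. Also $U_i^++U_i^-\ge\int|K'|-C\mu\ge1$ for large $N$. Subtracting the two identities and integrating in time, we get
\begin{equation}\label{eq:upper}
\int_0^T\sum_i(\Delta R_i)^2\,dt\le C(E_N+\mu).
\end{equation}

Let $L=16(E_N+\mu)$, which tends to zero by Theorem \ref{maintheorem}. For large $N$ and every $t\le T$, the oscillation of $\rho(t)$ on each of $(-L,0)$ and $(0,L)$ is at most $1/8$. Each of these intervals contains a point where $|\rho^N-\rho|\le1/8$. The values of $\rho^N$ at the two points differ by at least $1/2$. Since $d_i\ge\mu/4$, at most $9L/\mu$ particles lie between them. By the Cauchy--Schwarz inequality, $\sum_i(\Delta R_i)^2\ge\mu/(36L)$. Together with \eqref{eq:upper} this gives $T\mu\le C(E_N+\mu)^2$, and the claim follows.
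\end{proof}

\section{Conclusions and Perspectives}\label{sec:concl}

Theorem \ref{maintheorem} replaces the subsequential convergence of \cite{FR} by convergence of the whole sequence, uniformly in time and with a rate. It identifies the limit as the vanishing viscosity solution, and it needs neither a lower bound on the datum nor smoothness of the kernel at the origin. In the periodic case away from vacuum, strongly degenerate diffusion does not lower the exponent $1/2$ known for pure transport, and Proposition \ref{prop:lower} shows that this exponent is exact.

The natural complete statement is the rate $N^{-1/2}$ for all $BV$ data in both geometries, and we have not proved it. There are two separate losses.

The first is the term $\eps/\delta$ in \eqref{eq:comparison}. It appears because translations do not preserve the condition \eqref{eq:bc} when the drift is nonzero at the boundary. It is absent when the walls act on the interaction by reflection, as in the Keller--Segel model with a Neumann condition for the chemical. That problem is the periodic one with even data on a torus of length $2\ell$, and symmetrically placed particles keep those at $0$ and $\ell$ at rest.

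The second is the factor $\Lambda_N$, which measures the oscillation of the cell sizes near vacuum. Removing it seems to require time translations whose size adapts to the local density.

Finally, we have not treated data of unbounded variation, for which \cite{DRR1,DRR2,DFM} prove convergence for particular diffusions. Nor have we addressed uniqueness among all the entropy solutions of Definition \ref{def:entropy}.

\end{document}
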